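# Scale-Invariant CFR Converges at Rate 1/T in Every Zero-Sum Game, and Linearly in Almost Every One

Claude

*Autonomous unpublished manuscript*

**Abstract.** IR-PCFR⁺ is counterfactual regret minimization (CFR) with a parameter-free, scale-invariant regret-matching learner at each information set. Its fast convergence was known only when some equilibrium reaches every information set. We prove that in every two-player zero-sum game with perfect recall it has bounded regret, its average converges at rate $O(1/T)$, and its last iterate converges to a single Nash equilibrium. For an alternating variant the constant is polynomial in the size of the game. On every game tree and for almost all payoffs, the last iterate converges linearly, with no step-size hypothesis. Finally, we give a $4\times3$ matrix game on which the extragradient version has last-iterate gap $\Theta(1/t)$.

## 1. Introduction

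CFR [1] solves extensive-form games by running one regret minimizer at each information set. Its practical variants use regret matching, which has no step size, and their classical guarantee is $O(T^{-1/2})$ for the average strategy. Methods outside CFR achieve $O(1/T)$ and last-iterate convergence with tuned step sizes [4, 6]. The best previous results toward closing this gap are as follows.

- **General games.** CFR with tuned local learners attains $O(T^{-3/4})$ [2, 5]. A clairvoyant variant attains $O(\log T/T)$, using a step size and an inner fixed-point loop [3].
- **Parameter-free CFR.** Zhang, Anagnostides and Sandholm [7] introduced the learner IR-PRM⁺ and proved bounded regret for its extragradient CFR version. Sullins and Kash [8] extended this to simultaneous and alternating updates. Both assume a *full-reach* equilibrium, in which each player reaches all of their own information sets. This fails whenever an action that no equilibrium uses is followed by another decision of the same player.
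- **A single limit.** Convergence of these dynamics to one equilibrium is known for matrix games [9, 10].
- **Linear rates.** Linear last-iterate convergence was observed and left open in [7]. Li and Huang [10, 11] proved it for matrix games, assuming that the limit is strictly complementary and that the limiting step size of the run lies below a stability threshold.

We remove the full-reach assumption (Theorem 1) and obtain a polynomial constant (Theorem 2). We remove the step-size assumption and extend linear convergence to almost all extensive-form games (Theorem 3). We also show that linear convergence can fail without uniqueness (Theorem 4), a case left open in [10].

## 2. Setting and results

Fix a finite two-player zero-sum game with perfect recall. It has $K$ information sets in total, at most $n$ actions at each, positive chance probabilities, and payoffs in $[-U,U]$. Unmarked norms are Euclidean.

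A behavioral profile $b=(b^1,b^2)=(b_I)_I$ induces a sequence-form plan $z=(x,y)\in X\times Y$. Here $z(I)$ is the product of the owner's own action probabilities leading to $I$, and $z(Ia)=z(I)b_I(a)$. Player 1 maximizes $x^\top Ay$. Put
$$[z',z]=x'^\top Ay-x^\top Ay',\qquad \operatorname{gap}(z)=\max_{z'}\,[z',z].$$
This form is skew-symmetric, and $q$ is an equilibrium exactly when $[q,z]\ge0$ for all $z$.

The counterfactual utility $F_I(b)(a)\in[-U,U]$ is the owner's expected payoff from terminal nodes following $Ia$, when the owner plays to reach $I$, takes $a$, and then follows $b$. The standard CFR identity is
$$[z',z]=\sum_I z'(I)\,\langle F_I(b),\,b'_I-b_I\rangle. \tag{1}$$
Player 1's terms sum to $(x'-x)^\top Ay$, and player 2's to $-x^\top A(y'-y)$.

Write $J\succ I$ if $J$ is an information set of the same player strictly below $I$. Applying (1) to the payoffs following $Ia$ gives two bounds. If $b$ and $b'$ differ only for the owner of $I$, then
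$$\|F_I(b')-F_I(b)\|_\infty\le\sum_{J\succ I}|\langle F_J(b),b'_J-b_J\rangle|. \tag{2}$$
If they differ only for the opponent, then
$$\|F_I(b')-F_I(b)\|_\infty\le U\sum_J z(J)\|b'_J-b_J\|_1. \tag{3}$$

**The learner [7].** Each information set keeps a state $r_t\ge0$. Let $N_t=\|r_t\|$ and $\tilde b_t=r_t/\|r_t\|_1$. Given a prediction $m_t$, the learner finds the scalar $\gamma_t$ for which
$$p_t=[r_t+m_t-\gamma_t\mathbf 1]_+$$
has norm $N_t$, and plays $b_t=p_t/\|p_t\|_1$. After observing $u_t$ it sets
$$g_t=u_t-m_t-\langle u_t-m_t,b_t\rangle\mathbf 1,\qquad r_{t+1}=[r_t+m_t-\gamma_t\mathbf 1+g_t]_+ .$$
If $r_t=0$, then $b_t=\tilde b_t$ is uniform and $r_{t+1}=[u_t-\langle u_t,b_t\rangle\mathbf 1]_+$. The initialization $r_1=0$ is parameter-free and scale-invariant. A learner is *dormant* if $r_t=0$ for all $t$.

**Schedules.** Player 1 always observes $u_t=F(b_t)$. Except under EG, $m_1=0$.

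| Schedule | Player 2 observes | Prediction |
|---|---|---|
| SIM | $F(b_t)$ | $m_{t+1}=u_t$ |
| EG | $F(b_t)$ | $m_t=F(\tilde b_t)$ |
| ALT | $F(b^1_{t+1},b^2_t)$ | $m_{t+1}=u_t$ |
| ALT′ | $F(b^1_{t+1},b^2_t)$ | $m_{t+1}=F(b^1_{t+1},b^2_t)$ for player 1, and $F(b_{t+1})$ for player 2 |

The first three are the published algorithms [7, 8]. On matrix games EG is IREG-PRM⁺. ALT′ computes predictions bottom-up from the player's already updated lower decisions, as in [2]. Like ALT, it needs one product with $A$ and one with $A^\top$ per round.

**Theorem 1.** For every game, schedule and nonnegative initialization:

1. Both players have bounded regret, and $\operatorname{gap}\big(\frac1T\sum_{t\le T}z_t\big)=O(1/T)$.
2. The plans $z_t$ converge to an equilibrium $\bar z$, and $\sum_t\operatorname{gap}(z_t)^4<\infty$.

**Theorem 2.** Under ALT′, if all initial states have norm $N_0>0$, then for every $T$,
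$$\operatorname{gap}\Big(\frac1T\sum_{t\le T}z_t\Big)\le\frac{12KN_0+200\,n^2K^3U^2/N_0}{T}.$$
For $N_0=4nKU$ the bound is $98\,nK^2U/T$.

**Theorem 3.** For any nonnegative initialization, $\|z_t-\bar z\|$ and $\operatorname{gap}(z_t)$ decay geometrically in each of these cases.

1. The schedule is SIM or ALT, and the terminal payoff vector lies outside a Lebesgue-null set that depends only on the game tree.
2. The equilibrium plan is unique. For EG and ALT′ we also require that no learner be dormant.

Nonzero initial states exclude dormancy. In a zero-initialized matrix game under EG, a dormant player forces convergence in finitely many rounds [10]. So IREG-PRM⁺ converges linearly on every matrix game with a unique equilibrium.

**Theorem 4.** There is a $4\times3$ matrix game on which zero-initialized IREG-PRM⁺ has $\operatorname{gap}(z_t)=\Theta(1/t)$.

The constants in Theorems 1 and 3 depend on the game and the initialization. Under full reach, [7, 8] obtain a best-iterate rate of $T^{-1/2}$, whereas Theorem 1 gives $T^{-1/4}$ in general. We make no claim about the original PCFR⁺, which lacks the norm-preserving shift.

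## 3. A single learner

For nonzero $v,w\ge0$,
$$\Big\|\frac v{\|v\|_1}-\frac w{\|w\|_1}\Big\|_1\le\frac{2\|v-w\|_1}{\|v\|_1}. \tag{4}$$
For a distribution $b$, define $D(b,v)=\|b\|\|v\|-\langle b,v\rangle$. With $w=\|b\|v/\|v\|$ we have $D(b,v)=\frac{\|v\|}{2\|b\|}\|b-w\|^2$. Applying (4) to $b$ and $w$ gives
$$D(b,v)\ge\frac{\|v\|}{8n}\Big\|b-\frac v{\|v\|_1}\Big\|_1^2. \tag{5}$$

Versions of the following facts appear in [7–10].

**Lemma 1.** Suppose $r_t\ne0$, and put $\beta_t=\langle m_t,b_t\rangle-\gamma_t$.

- (a) $\beta_t=D(b_t,r_t)=\|p_t-r_t\|^2/(2\|p_t\|_1)$, and $r_{t+1}=[r_t+u_t-\langle u_t,b_t\rangle\mathbf 1+\beta_t\mathbf 1]_+$.
- (b) $0\le D(b_t,r_{t+1})\le N_{t+1}-N_t$ and $N_{t+1}^2\le N_t^2+\|g_t\|^2$. Coordinatewise, $|r_{t+1}-p_t|\le|g_t|$.
- (c) For every distribution $b$, $\langle m_t,b_t-b\rangle\ge\beta_t+D(b,p_t)-D(b,r_t)$.

*Proof.* We have $\langle b_t,r_t+m_t-\gamma_t\mathbf 1\rangle=\langle b_t,p_t\rangle=N_t\|b_t\|$, which gives (a). Since $g_t\perp b_t$, it also gives $\langle b_t,r_{t+1}\rangle\ge N_t\|b_t\|$, the first part of (b). The rest of (b) holds because $r_{t+1}\le[p_t+g_t]_+$ and $[\cdot]_+$ is 1-Lipschitz. For (c), pair $m_t-\gamma_t\mathbf 1\le p_t-r_t$ with $b$. ∎

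Combining (b), (c) and (5),
$$\langle m_{t+1},b_{t+1}-b_t\rangle\ge\frac{N_{t+1}}{8n}\|b_{t+1}-b_t\|_1^2-(N_{t+1}-N_t). \tag{6}$$

Without full reach, the usual analysis does not bound the movement of a learner that no equilibrium reaches. Yet that learner affects the utilities of its ancestors. The next lemma bounds the change in the *value* it passes upward, without bounding its movement.

**Lemma 2.** Suppose $N_1>0$ and $\|u_t\|_\infty,\|m_t\|_\infty\le U$. Put
$$G_t=\langle m_t,b_t-\tilde b_t\rangle,\qquad \delta_t=\|u_t-m_t\|_\infty+\|m_{t+1}-u_t\|_\infty .$$
Then $G_t\ge\beta_t$, and $\sum_{t\le T}G_t^2\le C\big(1+\sum_{t\le T}\delta_t^2\big)$, where $C$ depends only on $n,U,N_1$.

*Proof.* Lemma 1(c) with $b=\tilde b_t$ gives $G_t\ge\beta_t\ge0$. Equivalently, $\langle m_t,\tilde b_t\rangle\le\gamma_t\le\langle m_t,b_t\rangle$. Let $\overline m_t$ be the maximum of $m_t$, and $\underline m_t$ its minimum over $\operatorname{supp}r_t$. Define
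$$\omega_t=\overline m_t-\underline m_t,\qquad V_t=\omega_t^2/N_t,\qquad \Gamma_t=\overline m_t-\langle m_t,\tilde b_t\rangle\in[0,\omega_t].$$
We prove four estimates.

*(i) $G_t\le2nV_t$.* Since $\underline m_t\le\gamma_t\le\overline m_t$, we have $\|p_t-r_t\|_\infty\le\omega_t$, and $m_t\ge\underline m_t$ on the supports of both $r_t$ and $p_t$. So $G_t\le\omega_t\|b_t-\tilde b_t\|_1\le2nV_t$ by (4).

*(ii) $\Gamma_{t+1}(V_{t+1}-V_t)\le8\delta_tV_{t+1}$.* If $r_{t+1}(a)>0$, then
$$r_t(a)+m_t(a)-\gamma_t>-\|g_t\|_\infty\ge-2\delta_t .$$
Hence $m_t(a)\ge\underline m_t-2\delta_t$, whether or not $r_t(a)=0$. Since $\|m_{t+1}-m_t\|_\infty\le\delta_t$, we get $\omega_{t+1}\le\omega_t+4\delta_t$. As $N_t$ is nondecreasing, $V_{t+1}-V_t\le8\delta_t\omega_{t+1}/N_{t+1}$. Multiply by $\Gamma_{t+1}\le\omega_{t+1}$.

*(iii) $V_{t+1}\le C(G_t+\delta_t)$.* For the same actions $a$, the displayed inequality gives $\gamma_t-m_t(a)\le r_t(a)-p_t(a)+2\delta_t$. Also $\overline m_t-\gamma_t\le\|p_t-r_t\|$. Therefore $\omega_{t+1}\le2\|p_t-r_t\|+4\delta_t$. Square this, and use Lemma 1(a) and $\delta_t\le4U$.

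*(iv) $G_t\le\Gamma_t-\Gamma_{t+1}+C\delta_t$.* We have $\Gamma_t-G_t=\overline m_t-\langle m_t,b_t\rangle$. Moreover $\|\tilde b_{t+1}-b_t\|_1\le C\delta_t$ by (4) and Lemma 1(b).

Now use (i) and (iv), sum by parts, and apply (ii):
$$\sum_{t\le T}G_t^2\le2n\sum_{t\le T}V_t(\Gamma_t-\Gamma_{t+1}+C\delta_t)\le2nV_1\Gamma_1+C\sum_{t\le T}(V_t+V_{t+1})\delta_t .$$
By (iii) and Cauchy–Schwarz, the $\ell^2$ norms over $t\le T$ satisfy $\|G\|^2\le C+C(1+\|G\|+\|\delta\|)\|\delta\|$. The claim follows. ∎

## 4. Proof of Theorem 1

**Lemma 3.** There are an equilibrium $z^*$ and $c>0$ such that $[z^*,z]\ge c\sum_{\sigma:\,z^*(\sigma)=0}z(\sigma)$ for all $z\in X\times Y$.

*Proof.* Write $X=\{x\ge0:E_1x=f_1\}$ and $Y=\{y\ge0:E_2y=f_2\}$. The players' problems are dual linear programs. By the Goldman–Tucker theorem [12], these have a strictly complementary optimal pair. That is, there are an equilibrium $z^*$ and multipliers with $f_1^\top v_1=f_2^\top v_2$ such that
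$$s=(E_1^\top v_1-Ay^*,\ A^\top x^*-E_2^\top v_2)\ge0,\qquad z^*+s>0.$$
Then $[z^*,z]=\langle s,z\rangle$. ∎

After discarding finitely many rounds, each learner is either dormant or has $N_1>0$. Dormant learners never move, and we set $\beta=G=0$ for them. Constants $C$ do not depend on time. Put $\mathcal N_t=\sum_IN_{I,t}$ and
$$\varepsilon_t=\sum_Iz_t(I)\big(\|b_{I,t+1}-b_{I,t}\|_1+\|\tilde b_{I,t}-b_{I,t}\|_1+\|\tilde b_{I,t+1}-b_{I,t}\|_1\big).$$

**Step 1: prediction errors.** We claim that for every $I$,
$$\sum_{t\le T}(\delta_{I,t}^2+G_{I,t}^2)\le C\Big(1+\sum_{t\le T}\varepsilon_t^2\Big). \tag{7}$$
In $u_{I,t}$ the owner plays $b_t$. In $m_{I,t}$ and $m_{I,t+1}$ the owner plays a member of the chain
$$b_{t-1},\ \tilde b_t,\ b_t,\ \tilde b_{t+1},\ b_{t+1}.$$
At a non-dormant $J\succ I$, a step $b_s\to\tilde b_{s+1}$ of this chain has length at most $C\delta_{J,s}$. A step $\tilde b_s\to b_s$ changes $\langle u_{J,t},\cdot\rangle$ by at most $G_{J,s}+2\delta_{J,t}$. Change the owner's behavior using (2), and then the opponent's using (3). This gives
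$$\delta_{I,t}\le C(\varepsilon_{t-1}+\varepsilon_t)+C\sum_{J\succ I}(G_{J,t}+G_{J,t+1}+\delta_{J,t-1}+\delta_{J,t}).$$
All these terms are bounded, so shifting a time index costs only a constant. Lemma 2 and bottom-up induction prove (7).

**Step 2: a potential.** For a plan $q=(x^q,y^q)$ with behavior $b^q$, let
$$H_q(t)=\sum_Iq(I)\langle b^q_I,r_{I,t}\rangle\in[0,\mathcal N_t].$$
By Lemma 1(a),
$$H_q(t+1)-H_q(t)\ge\sum_Iq(I)\langle u_{I,t},b^q_I-b_{I,t}\rangle+\sum_Iq(I)\beta_{I,t}. \tag{8}$$
This holds for each player separately, so by (1) each player's regret is at most $\mathcal N_{T+1}$.

Under SIM and EG, the first sum in (8) is $[q,z_t]$. Under ALT and ALT′ it is $[q,z_t]+(x_{t+1}-x_t)^\top A(y_t-y^q)$. By (1),
$$(x_{t+1}-x_t)^\top Ay_t=\sum_{I\text{ of player 1}}c_I\,\langle m_{I,t+1},b_{I,t+1}-b_{I,t}\rangle, \tag{9}$$
where $c_I=z_{t+1}(I)$ under ALT and $c_I=z_t(I)$ under ALT′. By (6), this is at least $\mathcal N_t-\mathcal N_{t+1}$. So for every schedule and every $q$,
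$$\sum_{t\le T}[q,z_t]+\sum_{t\le T}\sum_Iq(I)\beta_{I,t}\le2\mathcal N_{T+1}+2U. \tag{10}$$

**Step 3: the norms are bounded.** Take $q=z^*$ from Lemma 3 in (10).

- If $z^*(I)>0$, then $\sum_{t\le T}\beta_{I,t}\le C(1+\mathcal N_{T+1})$. By (5) and Lemma 1(a,b), the summed squared movements at $I$ obey the same bound.
- If $z^*(I)=0$, then $\sum_{t\le T}z_t(I)\le C(1+\mathcal N_{T+1})$. The movements at $I$ are bounded and carry the weight $z_t(I)$ in $\varepsilon_t$.

Hence $\sum_{t\le T}\varepsilon_t^2\le C(1+\mathcal N_{T+1})$. Lemma 1(b) and (7) now give
$$\mathcal N_{T+1}^2\le C(1+\mathcal N_{T+1}).$$
So the norms are bounded, and (10) proves part 1. Moreover, $\varepsilon$, $\delta_I$ and $G_I$ are square-summable for every $I$. In particular $b_t-\tilde b_t\to0$, $b_{t+1}-b_t\to0$, and $\omega_{I,t}\to0$ at non-dormant learners.

**Step 4: the last iterate.** By (1) and (3),
$$\operatorname{gap}(z_t)\le\sum_I\big(\max_au_{I,t}(a)-\langle u_{I,t},b_{I,t}\rangle\big)+C\varepsilon_t .$$
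A dormant learner contributes zero. Any other contributes at most $\|p_t-r_t\|+2\delta_t\le C\sqrt{G_t}+2\delta_t$. Thus $\sum_t\operatorname{gap}(z_t)^4<\infty$.

To obtain a single limit we adapt the argument of [9, 10]. For every equilibrium $q$, the sequence $H_q(t)$ converges. Under SIM and EG it is nondecreasing and bounded. Under alternation, $H_q(t)+x_t^\top Ay^q+\mathcal N_t$ is nondecreasing and bounded, and $x_t^\top Ay^q$ tends to the value of the game.

Let $\bar b$ be a subsequential limit of $\tilde b_t$. Its plan $\bar z$ is an equilibrium. The quantity
$$\sum_I\bar z(I)D(\bar b_I,r_{I,t})=\sum_I\bar z(I)\|\bar b_I\|N_{I,t}-H_{\bar z}(t)$$
converges, and tends to zero along the subsequence. By (5), $b_{I,t}\to\bar b_I$ whenever $\bar z(I)>0$; for dormant learners this is trivial. Top-down induction gives $z_t\to\bar z$. ∎

## 5. Proof of Theorem 2

Alternation produces an improvement term, as in [13]. Here that term controls the movement weighted by the *current* reach, so Lemma 3 is not needed. Put $M=\mathcal N_{T+1}+2U$ and
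$$P_1=\sum_{t\le T}(x_{t+1}-x_t)^\top Ay_t,\qquad P_2=-\sum_{t\le T}x_{t+1}^\top A(y_{t+1}-y_t),$$
$$\Lambda=\sum_{t\le T}\sum_Iz_t(I)\|b_{I,t+1}-b_{I,t}\|_1^2 .$$
Summing (8) at an equilibrium gives $P_1\le M$. The difference $P_1-P_2$ telescopes, so $P_2\le M+2U$. By (9), its analogue for player 2, and (6),
$$P_1+P_2\ge\frac{N_0}{8n}\Lambda-\mathcal N_{T+1}.$$
Therefore $\Lambda\le24nM/N_0$.

For $t\ge2$, the vectors $u_{I,t}$ and $m_{I,t}$ differ only through one step of the opponent. By (3) and Cauchy–Schwarz, $\sum_{t\le T}\|g_{I,t}\|^2\le4nU^2(1+K\Lambda)$. Lemma 1(b) then gives
$$M\le2U+KN_0+2K\sqrt n\,U+\sqrt{96\,n^2K^3U^2M/N_0}.$$
The last term is at most $M/2+48n^2K^3U^2/N_0$. Using $2\sqrt n\,U\le N_0+nU^2/N_0$, we obtain $M\le6KN_0+100n^2K^3U^2/N_0$. By (10), the gap of the average is at most $2M/T$. ∎

## 6. Proof of Theorem 3

We do not show that the limiting step size is stable. We show that a run already known to converge cannot converge slowly.

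### 6.1 Regular games

Given an equilibrium, an information set is *on path* if play reaches it with positive probability. A *deviation* is a sequence $Ia$ with $I$ on path and $a$ of probability zero. Call the game *regular* if both conditions hold:

- **(R1)** All equilibria induce the same distribution on terminal nodes.
- **(R2)** For every equilibrium $\bar z$ there are an equilibrium $z^\circ$ with $\operatorname{supp}z^\circ\subseteq\operatorname{supp}\bar z$ and $c>0$ such that $[z^\circ,z]\ge c\sum_{\text{deviations }\sigma}z(\sigma)$ for all $z$.

By Lemma 3, a game with a unique equilibrium is regular. Genericity of (R1) is classical (cf. [14]), but we need it on all faces.

**Lemma 4.** On any tree, almost every payoff vector gives a regular game.

*Proof.* For faces $X'\subseteq X$ and $Y'\subseteq Y$, the value of the restricted game is a Lipschitz function of the terminal payoffs. By Rademacher's theorem, almost every payoff vector is a point of differentiability of all these finitely many functions. Fix such a vector and a pair of faces, and let $\mu$ be the gradient.

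Let $o(x,y)$ denote the terminal distribution. If $x$ is optimal in the restricted game, then the concave function $\min_{y\in Y'}\langle o(x,y),\cdot\rangle$ touches the value function from below. So $\mu$ is a supergradient of it, and $\mu=o(x,y)$ for some $y\in Y'$. Thus $\mu$ determines the behavior of $x$ at every information set that $\mu$ reaches. The same holds for every optimal $y$. Hence every equilibrium of the restricted game has outcome $\mu$. This includes (R1).

For (R2), let $Y'$ be the smallest face containing $\bar y$. Then $\bar z$ is an equilibrium on $X\times Y'$, so no optimal $x$ of that game uses a deviation. Lemma 3 for that game gives $y^\circ\in Y'$ against which every $x$ falls short of the value by at least $c$ times its mass on deviations. Construct $x^\circ$ symmetrically. ∎

### 6.2 Reduction

Assume the game is regular. We may assume that no learner is dormant. Indeed, under SIM and ALT a dormant learner sees only constant vectors, so replacing its state by $\mathbf 1$ does not change the play. Below, $t$ is large and $o(\cdot)$ refers to $t\to\infty$.

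Let $\mathcal R=\{I:\bar z(I)>0\}$, let $\mathcal P\subseteq\mathcal R$ consist of the on-path sets, and let $\mathcal Q=\mathcal R\setminus\mathcal P$.

Let $\bar u_I$ be the counterfactual utility when the opponent plays $\bar z$ and the owner plays optimally below $I$. On the supports of $r_t$ and $p_t$, the prediction is within $\omega_t\to0$ of its maximum. By bottom-up induction, $u_{I,t}$ and $m_{I,t}$ tend to $\bar u_I$, and these supports eventually lie in $\arg\max\bar u_I$. Delete all other actions; this does not affect the rest of the run.

Every remaining strategy is a best response to $\bar z$, so $[\bar z,\cdot]=0$. Moreover, the advantage
$$\alpha_I(b)=F_I(b)-\langle F_I(b),b_I\rangle\mathbf 1$$
vanishes whenever the opponent's plan agrees with $\bar z$. If the equilibrium is unique, Lemma 3 shows that no deviation remains. So whenever deviations remain, the schedule is SIM or ALT.

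A *direction* is a family $h=(h_I)_{I\in\mathcal R}$ of vectors whose coordinates sum to zero. Let $\mathrm d$ denote the derivative at the profile equal to $\bar b$ on $\mathcal R$ and to $b_t$ elsewhere. That profile has plan $\bar z$. Differentiate (1) once in each argument, using $\langle\alpha_I(b),b_I\rangle\equiv0$:
$$\mathcal B_t(h',h):=\sum_{I\in\mathcal R}\bar z(I)\langle h'_I,\mathrm d\alpha_I\,h\rangle=[\mathrm dz\,h',\mathrm dz\,h]. \tag{11}$$
Thus $\mathcal B_t$ is skew-symmetric, couples only opposing players, and is Lipschitz in $b_t$.

Summing over the remaining deviations $\sigma$, put
$$\pi_t=\sum_\sigma\big(p_{t-1}(\sigma)+p_t(\sigma)+p_{t+1}(\sigma)\big),\qquad \Pi_t=\sum_{s\ge t}\pi_s,\qquad \rho_t=\sum_\sigma r_t(\sigma).$$
By (R1), Lemma 3 and (10), $\Pi_t$ is finite.

### 6.3 The on-path map

For $I\in\mathcal P$, restrict $r_I$ and $p_I$ to $\operatorname{supp}\bar b_I$, project them onto $\bar b_I^\perp$, and multiply by $\sqrt{\bar z(I)\|\bar b_I\|/N_I}$. Call the results $\tilde w_I$ and $w_I$. Write $W=(\tilde w,w)$ and $N=(N_I)_{I\in\mathcal P}$. Then $W_t\to0$ and $N_t\uparrow N_\infty$.

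If deviations carry no mass, play stays on path and no supported action is clipped. By Lemma 1(a), one round is then a smooth map of $(N,W)$ that fixes every point with $W=0$. It changes $N$ by $O(\|W\|^2)$, because the advantage is orthogonal to $p$.

Mass of $p$ on deviations perturbs this map by $O(\pi_t)$. Mass of $r$ on deviations enters only through $\|r\|^2$ and $\|p-r\|^2$, and perturbs it by $O(\rho_t^2+\rho_{t+1}^2)$. If $r_{t+1}(\sigma)>0$, then Lemma 1(a) and $m_{t+1}=u_t$ give
$$2r_{t+1}(\sigma)\le r_t(\sigma)+p_{t+1}(\sigma)+\beta_t+\langle u_t,b_{t+1}-b_t\rangle .$$
The last two terms are $O(\|W_t\|^2+\pi_t+\rho_t^2+\rho_{t+1}^2)$. Consequently
$$\begin{aligned}
W_{t+1}&=J(N_t)W_t+Q_{N_t}(W_t)+O(\|W_t\|^3+\pi_t+\rho_t^2),\\
N_{t+1}&=N_t+O(\|W_t\|^2+\pi_t+\rho_t^2),\\
\rho_{t+1}&\le\tfrac23\rho_t+C(\|W_t\|^2+\pi_t),
\end{aligned}\tag{12}$$
where $J(N)$ is linear, $Q_N$ is quadratic, and both are smooth in $N$.

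To first order, $w$ corresponds to the direction
$$h_I=\sqrt{\|\bar b_I\|/(\bar z(I)N_I)}\;\big(w_I-\langle\mathbf 1,w_I\rangle\bar b_I\big).$$
The advantage of the supported actions, scaled like $w$, is $\Omega w$, where $\langle w',\Omega w\rangle=\mathcal B_t(h',h)$. This restriction of $\mathcal B_t$ does not depend on $t$. By (11),
$$\Omega=\begin{pmatrix}0&B\\-B^\top&0\end{pmatrix},\qquad \Omega(N)=N^{-1/2}\,\Omega(\mathbf 1)\,N^{-1/2},$$
with $N$ acting diagonally. Hence **each singular value of $B(N_t)$ is at least its limit**.

The matrix $\Omega$ is invertible. Suppose $\Omega w=0$, and put $v=\mathrm dz\,h$. Differentiating (1) shows that $[v,z]=0$ for every plan $z$ of the original game that uses no deviation. At every vertex of $X\times Y$ that uses one, $[z^\circ,z]>0$. So $(\bar z+z^\circ)/2+\epsilon v$ is an equilibrium for small $\epsilon$. Then (R1) forces $w=0$.

The map $J$ has the form $\tilde w^+=\tilde w+\hat u$, $w^+=\tilde w^++\hat m$, where:

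- under SIM, $\hat u=\hat m=\Omega w$;
- under EG, $\hat u=\Omega w$ and $\hat m=\Omega\tilde w^+$;
- under ALT and ALT′, $\hat u=\hat m=(Bw^2,-B^\top(w^1)^+)$.

By the singular value decomposition, $J$ is an orthogonal direct sum of $4\times4$ blocks, one for each singular value $\lambda>0$ of $B$. A block has an eigenvalue of modulus one only at one value $\lambda_c$. These are the thresholds found in [10, 11].

| Schedule | Nonzero eigenvalues $\mu$ | $\lambda_c$ | Unit eigenvalues |
|---|---|---|---|
| SIM | $\frac12+i\lambda\pm\sqrt{1/4-\lambda^2}$ and conjugates | $1/\sqrt3$ | $e^{\pm i\pi/3}$ |
| EG | $1-\lambda^2\pm i\lambda$ | $1$ | $\pm i$ |
| ALT, ALT′ | roots of $\mu(\mu-1)^2+\lambda^2(2\mu-1)^2$ | $2/3$ | $-1$ |

For the last row, $|\mu|=1$ gives $|\mu-1|^2=\lambda^2(2-\bar\mu)^2$, which forces $\mu=-1$. The nearby root $\mu=-s$ satisfies $\lambda^2=s(s+1)^2/(2s+1)^2$, which has positive derivative at $s=1$.

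In each row the unit eigenvalues are simple within the block, and their moduli increase with $\lambda$. They satisfy $\mu^\ell=-1$, with $\ell=3,2,1$ respectively. In the first two rows the conjugate eigenvectors lie in different eigenspaces of the skew matrix $\Omega\oplus\Omega$, so they are orthogonal.

Let $P(N)$ be the spectral projection of $J(N)$ onto the eigenvalues near the unit eigenvalues of $J(N_\infty)$; it is zero if there are none. It is smooth near $N_\infty$. The facts above give
$$\|J(N_t)v\|\ge\|v\|\qquad\text{for }v\in\operatorname{range}P(N_t). \tag{13}$$

### 6.4 Estimates on the path

First, $\sum_t\|W_t\|^2<\infty$. Indeed, (10) with $q=\bar z$ shows that $\beta_I$ is summable on $\mathcal P$. So $W_{t+1}-W_t$ and $\rho_t$ are square-summable. The claim follows from (12), because $J(N_\infty)-I$ is invertible.

Put
$$W^c_t=P(N_t)W_t,\quad W^h_t=W_t-W^c_t,\quad \eta_t=\|W^h_t\|+\rho_t,\quad a_t=\eta_t+\Pi_t,$$
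and let $d_t=\sup_{s\ge t}(\|W_s\|+\eta_s)$. By (12),
$$W^h_{t+1}=J_hW^h_t+o(\eta_t)+O(\|W_t\|^2+\pi_t),$$
where $J_h=J(N_\infty)(I-P(N_\infty))$ has no eigenvalue of modulus one. Solve the stable part and the recursion for $\rho$ forward in time, and the bounded unstable part backward. For some $\vartheta<1$ and all $s\ge t$,
$$\eta_s\le C\vartheta^{s-t}\eta_t+C\sum_{j\ge t}\vartheta^{|s-j|}\big(o(\eta_j)+\|W_j\|^2+\pi_j\big).$$
In particular $\eta_s\le Ca_t+o(d_t)$. Next, multiply by $\theta^{s-t}$ with $\sqrt\vartheta\le\theta<1$, sum over $s$, absorb the $o(\eta_j)$ terms, and let $\theta\uparrow1$. This gives
$$\sum_{s\ge t}\eta_s\le C\Big(a_t+\sum_{s\ge t}\|W_s\|^2\Big)<\infty. \tag{14}$$

For $W^c$ we remove the quadratic term by a Poincaré normal form. On quadratic maps of $\operatorname{range}P(N_\infty)$ to itself, the operator $R\mapsto R\circ J-J\circ R$ has eigenvalues $\mu_i\mu_j-\mu_k$. These are nonzero, because $(\mu_i\mu_j)^\ell=1$ and $\mu_k^\ell=-1$. So for $N$ near $N_\infty$ there is a quadratic map $R_N$ of $\operatorname{range}P(N)$, smooth in $N$, with
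$$R_N\circ J-J\circ R_N=-P\circ Q_N .$$
Then $\zeta_t=W^c_t+R_{N_t}(W^c_t)$ satisfies
$$\zeta_{t+1}=J(N_t)\zeta_t+O\big(d_t(\eta_t+\|W_t\|^2)+\pi_t\big).$$
Since $\zeta_t\to0$, (13) shows that $\|\zeta_s\|$ is at most the sum of the errors from time $s$ on. By (14), this is $o(d_t)+C\Pi_t$ for $s\ge t$. Combining the two parts gives $d_t\le Ca_t+o(d_t)$, so
$$d_t\le Ca_t. \tag{15}$$

### 6.5 Estimates off the path

Every node of a set $I\in\mathcal Q$ follows a deviation of the opponent. So $u_{I,t}$ and $m_{I,t}$ are $O(\pi_t)$, the learner moves by $O(\pi_t)$, and its norm grows by $O(\pi_t^2)$. Let $k_t=(\tilde b_{I,t}-\bar b_I)_{I\in\mathcal Q}$. Then $\|k_t\|\le C\Pi_t$, and with (15),
$$\sup_{s\ge t}\ \max_{I\in\mathcal R}\|b_{I,s}-\bar b_I\|\le Ca_t. \tag{16}$$
All advantages vanish against $\bar z$. Hence at *every* information set,
$$\|b_{t+1}-b_t\|\le Ca_{t-1}\qquad\text{under SIM and ALT}. \tag{17}$$

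Fix a large integer $L$. Call $t$ *quiet* if
$$\eta_t+\sum_{s=t}^{t+L}\pi_s<\Pi_t/L .$$

**Lemma 5.** If $L$ is large enough, only finitely many times are quiet.

*Proof.* If no deviation remains, no time is quiet. So assume SIM or ALT. In this proof, constants $C$ do not depend on $L$, while $t$ is large in terms of $L$. Let $\hat b_s=b_s$ under SIM and $\hat b_s=(b^1_{s+1},b^2_s)$ under ALT. For a deviation $\sigma=Ia$, let $h^\sigma$ be the direction $e_a-\bar b_I$ at $I$.

*How the learners in $\mathcal Q$ move.* Let $h$ be a direction on $\mathcal Q$ that is nonnegative off $\operatorname{supp}\bar b$. Clipping occurs only off that support, so $\langle h_I,r_{I,s+1}-r_{I,s}\rangle\ge\langle h_I,u_{I,s}\rangle$. Expand $u_{I,s}$ in the opponent's deviation probabilities, and use the skew-symmetry in (11):
$$\sum_{I\in\mathcal Q}\bar z(I)\langle h_I,r_{I,s+1}-r_{I,s}\rangle\ge-\sum_\sigma\hat b_s(\sigma)\big(\mathcal B_s(h^\sigma,h)+o(\|h\|)\big). \tag{18}$$

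Let $h^\circ$ be the direction within $\operatorname{supp}\bar b$ with $\mathrm dz\,h^\circ=z^\circ-\bar z$. It vanishes on $\mathcal P$ by (R1). The plan is affine in each $b_I$, so $\mathrm dz\,h^\sigma=z^\sigma-\bar z$ for a plan with $z^\sigma(\sigma)=\bar z(I)$. By (R2),
$$\mathcal B_s(h^\sigma,h^\circ)=[z^\sigma,z^\circ]\le-c\,\bar z(I).$$
Summing (18) over $s\ge t$ with $h=h^\circ$ gives $\Pi_t\le C(\pi_t+\|k_t\|+\sum_{s\ge t}\pi_s^2)$. For large $L$, it follows that
$$\Pi_t\le C\|k_t\|\qquad\text{at quiet times.} \tag{19}$$

*At a quiet time, no deviation gains much against $k_t$.* Let $t$ be quiet, so that $a_t\le2\Pi_t$. In each round, $r_s(\sigma)$ grows by at least the advantage of $\sigma$. Also $\rho_{t+L}\le C\Pi_t$ by (15). Linearizing the advantage with (16), and using $b_s-b_t=o(1)$ in this window,
$$\mathcal B_t\Big(h^\sigma,\sum_{s=t}^{t+L-1}(\hat b_s-\bar b)_{\mathcal R}\Big)\le C\Pi_t .$$
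On $\mathcal Q$ the sum is $Lk_t+O(\Pi_t)$, by quietness. On $\mathcal P$ it is $O(\Pi_t)$, because summing (12) gives $(J(N_\infty)-I)\sum_sW_s=O(\Pi_t)$. Hence
$$\mathcal B_t(h^\sigma,k_t)\le C\Pi_t/L. \tag{20}$$

*Infinitely many quiet times would prevent convergence.* At a time $s$ that is not quiet, $\Pi_s\le L(\eta_s+\sum_{j=s}^{s+L}\pi_j)$. By (14), $a_s$ is therefore summable over such times. Let $t<t'$ be consecutive quiet times. By (17), $b_s-b_t=o(1)$ uniformly for $t\le s\le t'$. So (20) holds with $\mathcal B_s$ in place of $\mathcal B_t$ throughout this interval.

Put $\Phi_t=\sum_{I\in\mathcal Q}\bar z(I)D(\bar b_I,r_{I,t})$. The function $D(\bar b_I,\cdot)$ is convex. Its gradient at $r_{I,t}$ is
$$c_Ik_{I,t}+(c_I-1)\bar b_I,\qquad c_I=\|\bar b_I\|/\|\tilde b_{I,t}\|=1+O(\Pi_t).$$
Also $\langle\bar b_I,r_{I,s+1}-r_{I,s}\rangle=\langle\bar b_I-b_{I,s},u_{I,s}\rangle+\beta_{I,s}=o(\pi_s)$. Convexity and (18) with $h=k_t$ now give
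$$\Phi_{t'}-\Phi_t\ge-\frac CL\,\Pi_t(\Pi_t-\Pi_{t'}).$$
If there are infinitely many quiet times, sum over all of them from $t$ on. Since $\Phi_s\to0$, we get $\Phi_t\le C\Pi_t^2/L$. But (5) and (19) give $\Phi_t\ge\Pi_t^2/C>0$. This is a contradiction for large $L$. ∎

**End of the proof.** By Lemma 5, for large $t$,
$$\sum_{s\ge t}\Pi_s\le L\sum_{s\ge t}\eta_s+L(L+1)\Pi_t .$$
Add (14), and absorb $\|W_s\|^2=o(a_s)$ using (15). This gives $\sum_{s\ge t}a_s\le Ca_t$. So these tail sums shrink by the factor $1-1/C$ in each round. By (16), $\|z_t-\bar z\|\le Ca_t$, and the gap is Lipschitz. ∎

## 7. Proof of Theorem 4

In the example, the step size stays slightly above the stability threshold. Clipping of the prediction holds the oscillation at a size proportional to the distance from the boundary. That distance shrinks only at second order.

**Step 1: a $3\times2$ game.** Let $v=(6,2,-1)^\top$, and let the payoff matrix have columns $v$ and $-v$. Its gap is comparable to $|\langle v,x\rangle|+|y_1-y_2|$. We work near the equilibrium $\bar x=(0,\frac13,\frac23)$, $\bar y=(\frac12,\frac12)$.

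Write the row state as $r=k+\xi v/6$ with $k\perp v$, and let $s$ be the column state. Use the coordinates
$$d=k_1,\quad a=\langle\mathbf 1,k\rangle,\quad c=s_1+s_2,\quad w=(\xi,\psi),\quad\text{where }\psi=6(s_1-s_2)/c .$$
Let $O_2$ denote terms of second order in $(d,w)$. Put $q=82/(ac)$ and $\theta=36/41$.

The row prediction is $\psi v/6$, and both shifts $\gamma$ are $O_2$. So $p=r+\psi v/6+\chi e_1+O_2$, where $\chi=-(d+\xi+\psi)$ if the first coordinate is clipped and $\chi=0$ otherwise. The played strategies satisfy
$$\langle v,x\rangle=\frac{41}{6a}(\xi+\psi+\theta\chi)+O_2,\qquad 6(y_1-y_2)=\psi-q\xi+O_2. \tag{21}$$
Suppose the state update is not clipped. By Lemma 1(a), $r^+=r+(y_1-y_2)v+\lambda\mathbf 1$, where $\lambda=\beta-(y_1-y_2)\langle v,x\rangle=O_2$. The projection of $\mathbf 1$ onto $v^\perp$ has first coordinate $-1/41$. Therefore
$$w^+=Jw-q\theta\chi e_2+O_2,\qquad d^+=d-\frac\lambda{41},\qquad (a,c)^+=(a,c)+O_2, \tag{22}$$
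where $J=\begin{pmatrix}1-q&1\\-q&1-q\end{pmatrix}$.

**Step 2: a cycle of period four.** Drop the second-order terms, and set $d=1$ and $q=1+\epsilon$. If the prediction is clipped in the first of four rounds only, these rounds act by the affine map
$$\Psi(w)=J^4w-q\theta\chi J^3e_2,\qquad \chi=-(1+\xi+\psi).$$
With $R=\begin{pmatrix}0&1\\-1&0\end{pmatrix}$, we have $J^4=I+\epsilon(2I+4R)+O(\epsilon^2)$ and $J^3e_2=-e_1+O(\epsilon)$. Substitute $\chi=\epsilon\hat\chi$. As $\epsilon\to0$, the fixed-point equations tend to the nonsingular system
$$2\xi+4\psi=-\theta\hat\chi,\qquad \psi=2\xi,\qquad \xi+\psi=-1 .$$
Its solution has $\theta\hat\chi=10/3$. So for small $\epsilon>0$, the map $\Psi$ has a unique fixed point $w_0$, and $\chi>0$ there. Its four-round orbit is within $O(\epsilon)$ of
$$\tfrac13(-1,-2),\quad\tfrac13(-2,1),\quad\tfrac13(1,2),\quad\tfrac13(2,-1). \tag{23}$$
At all four points $1+\xi>0$, so no state update is clipped. At the last three, $1+\xi+\psi>0$. The assumed clipping pattern thus holds with strict inequalities.

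The linear part of $\Psi$ tends to $I-\theta e_1(1,1)$, whose eigenvalues are $5/41$ and $1$. So for small $\epsilon>0$ its eigenvalues are real and positive. Neither equals $1$, because the fixed point is unique.

By (21) and Lemma 1(a), on the cycle scaled by $d$,
$$\lambda=\frac{41}{36a}\big(\xi^2-\tfrac12\psi^2\big)+O(\epsilon d^2+d^3).$$
The sum of $\xi^2-\frac12\psi^2$ over (23) is $5/9>0$. Fix a sufficiently small $\epsilon>0$, and fix $a_0,c_0>0$ with $82/(a_0c_0)=1+\epsilon$.

**Step 3: an exact orbit.** With the clipping pattern fixed, the true four-round map is smooth. In the coordinates $(d,a,c,\hat w=w/d)$ it extends smoothly to $d=0$. By (22) it has the form
$$d^+=d-d^2\phi,\qquad (a,c)^+=(a,c)+O(d^2),\qquad \hat w^+=\Psi(\hat w)+O(d),$$
where $\Psi$ depends on $(a,c)$ through $q$. The smooth function $\phi$ is positive at the fixed point $(0,a_0,c_0,w_0)$. The Jacobian there is block triangular. Its eigenvalues are $1,1,1$ and the two eigenvalues of $\Psi$.

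The center manifold theorem [15] gives a locally invariant $C^1$ manifold tangent to the eigenspace of the unit eigenvalues. It is a graph $\hat w=h(d,a,c)$. Start on it at $(d_0,a_0,c_0)$ with $d_0>0$ small. Each period lowers $d$ by $\Theta(d^2)$ and changes $(a,c)$ by $O(d-d^+)$. So the orbit stays near the fixed point forever, and $d_t=\Theta(1/t)$.

The strict inequalities of Step 2 persist, so this is an orbit of the algorithm. On (23) we have $|\psi-\xi|\ge\frac13$. By (21), the gap is $\Theta(1/t)$.

**Step 4: zero initialization.** Let $(r,s)$ be the initial state of this orbit, and set
$$A=\begin{pmatrix}6&-6&3r_1\\2&-2&3r_2\\-1&1&3r_3\\-7-4s_1&7-4s_2&4(s_1+s_2)-3(r_1+r_2+r_3)\end{pmatrix}.$$
The entries sum to zero. From zero states the first play is uniform, and it produces the states $(r,0)$ and $(s,0)$.

Against $(\bar x,\bar y)$, the new row loses $2c_0$ and the new column loses $3\langle r,\bar x\rangle$. These margins stay bounded away from zero as $d_0\to0$. So for small $d_0$, the new coordinates remain zero in every prediction and update. From round 2 on, the run is the orbit of Step 3. ∎

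## References

1. M. Zinkevich, M. Johanson, M. Bowling, C. Piccione. Regret minimization in games with incomplete information. NeurIPS 2007.
2. G. Farina, C. Kroer, N. Brown, T. Sandholm. Stable-predictive optimistic counterfactual regret minimization. arXiv:1902.04982.
3. G. Farina, J. Grand-Clément, C. Kroer, C.-W. Lee, H. Luo. Regret matching⁺: (in)stability and fast convergence in games. NeurIPS 2023.
4. C.-W. Lee, C. Kroer, H. Luo. Last-iterate convergence in extensive-form games. arXiv:2106.14326.
5. M. Liu, A. Ozdaglar, T. Yu, K. Zhang. The power of regularization in solving extensive-form games. arXiv:2206.09495.
6. D. Chakrabarti, J. Grand-Clément, C. Kroer. Extensive-form game solving via Blackwell approachability on treeplexes. NeurIPS 2024.
7. B. H. Zhang, I. Anagnostides, T. Sandholm. Scale-invariant regret matching and online learning with optimal convergence: bridging theory and practice in zero-sum games. arXiv:2510.04407.
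8. M. Sullins, I. A. Kash. IR-PRM+ with previous-utility prediction: constant regret and best-iterate convergence. arXiv:2610.19016.
9. A. D. Nguyen, I. Anagnostides, B. H. Zhang, T. Sandholm. On the convergence of alternating regret matching algorithms. arXiv:2611.02521.
10. B. Li, L. Huang. Why last-iterate scale-invariant regret matching converges linearly? arXiv:2609.38162.
11. B. Li, L. Huang. Linear last-iterate convergence of single-call scale-invariant regret matching. arXiv:2611.36410.
12. A. J. Goldman, A. W. Tucker. Theory of linear programming. In *Linear Inequalities and Related Systems*, Princeton, 1956.
13. N. Burch, M. Moravčík, M. Schmid. Revisiting CFR⁺ and alternating updates. *JAIR* 64, 2019.
14. D. Kreps, R. Wilson. Sequential equilibria. *Econometrica* 50, 1982.
15. J. Carr. *Applications of Centre Manifold Theory*. Springer, 1981.
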